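\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Pcal}{\mathscr P}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\E}{\mathsf E}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

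\title[Simons stability with a linear coefficient]{Rigidity of Special Lagrangian Submanifolds under Simons Stability with a Linear Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete connected $\delta$-Simons stable special
Lagrangian immersion in $\C^n$, $n\ge5$, is flat if $\delta\ge(9n-13)/32$.
Nothing is assumed about volume growth or topology. In the same range,
finite $\delta$-index implies properness, Euclidean volume growth, and
finite total curvature. This improves the theorems of C.~Li in every
dimension $n\ge5$ and lowers the order of the coefficient from $n^3$ to
$n$. Smooth complete examples show that the linear order is optimal in
both statements. In the finite index theorem, the coefficient is optimal
up to a factor that tends to $9/8$ as $n\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

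An oriented immersion $F:M^n\to\C^n$ is special Lagrangian, in the sense
of Harvey--Lawson \cite{HL}, if it is calibrated by
$\operatorname{Re}(e^{-i\theta}dz_1\wedge\cdots\wedge dz_n)$ for some
constant $\theta$. The second variation of volume of such an immersion is
always nonnegative, so a Bernstein theorem needs a different notion of
stability. C.~Li \cite{Li} recently introduced one that is modeled on the
Simons identity. Let $g$, $\mu$, and $A$ denote the induced metric, the
volume measure, and the second fundamental form, and put
\[
\Pcal=\frac{|\Ric|^2+|\Rm|^2}{|A|^2}\quad\text{where }A\ne0,
\qquad \Pcal=0\quad\text{where }A=0.
\]

\begin{definition}[{\cite[Definition~1.1]{Li}}]
We say that $F$ is \emph{$\delta$-Simons stable} on an open set
$\Omega\subset M$ if
\begin{equation}\label{eq:stability}
Q_\delta(\phi)=\int_M\bigl(|\nabla\phi|^2-\delta\Pcal\phi^2\bigr)\,d\mu\ge0
\qquad\forall\,\phi\in C_c^\infty(\Omega).
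\end{equation}
When $\Omega=M$, we omit it. The \emph{$\delta$-index} is the supremum of
the dimensions of the subspaces of $C_c^\infty(M)$ on which $Q_\delta$ is
negative definite.
\end{definition}

Two coefficients govern the theory in \cite{Li}:
\[
\delta_{\rm K}(n)=\frac{n-2}{n+1},\qquad
\delta_{\rm cone}(n)=\frac{(n-2)^2}{4n}.
\]
The second is the largest coefficient for which the Clifford torus cone
is stable. Under Euclidean volume growth, Li proved that a complete
$\delta$-Simons stable immersion is flat when
$\delta>\max\{\delta_{\rm K}(n),\delta_{\rm cone}(n)\}$
\cite[Corollary~1.6]{Li}. Without a growth assumption, the known
coefficients are much larger \cite[Theorem~1.2]{Li}. For $n\le7$ they
come from $\mu$-bubbles. For $n\ge8$ the condition is $\delta>D_n$, where
$D_n<14n^3$ is a constant of order $n^3$ that comes from a local curvature
estimate.

For stable minimal hypersurfaces, growth assumptions can also be removed
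by means of the Green function. Chodosh--Li \cite{CL} did this in $\R^4$,
using level set integrals of the kind studied by Colding \cite{Colding}
and Munteanu--Wang \cite{MW}; see also
Cabr\'e--Catino--Mari--Mastrolia--Roncoroni \cite{CCMMR}.
Hong--Li--Wang \cite{HLW} settled the stable Bernstein problem in $\R^7$
by estimating weighted fourth moments of the gradient of the Green
function.

In this paper, we use such moments for special Lagrangian immersions of
every dimension $n\ge5$. Set
\begin{equation}\label{eq:delta-n}
\delta_n=\frac{9n-13}{32}.
\end{equation}
All manifolds below are without boundary. Our first result is a Bernstein
theorem, together with its local form.

\begin{theorem}\label{thm:bernstein}
Let $n\ge5$ and $\delta\ge\delta_n$, and let $F:M^n\to\C^n$ be a special
Lagrangian immersion.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $M$ is complete and connected and $F$ is $\delta$-Simons stable,
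then $F$ is flat.
\item If the intrinsic ball $B_R(p)$ has compact closure and $F$ is
$\delta$-Simons stable on it, then $R|A|(p)\le C(n)$.
\end{enumerate}
\end{theorem}

The hypotheses of (i) and of \cite[Theorem~1.2]{Li} compare as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 &n=5&n=6&n=7&n\ge8\\ \hline
\text{\cite{Li}}&\delta\ge3/2&\delta\ge7/2&\delta\ge10&\delta>D_n\\
\text{Theorem~\ref{thm:bernstein}}&\delta\ge1&\delta\ge41/32&\delta\ge25/16&\delta\ge(9n-13)/32
\end{array}
\]
The finite index theorem \cite[Theorem~1.4]{Li} improves in the same way.

\begin{theorem}\label{thm:index}
Let $n\ge5$ and $\delta\ge\delta_n$, and let $F:M^n\to\C^n$ be a complete
connected special Lagrangian immersion of finite $\delta$-index. Then $F$
is proper and $\int_M|A|^n\,d\mu<\infty$. Moreover, for some $C>0$, we have
$\mu(\{|F|<R\})\le CR^n$ for all $R\ge1$, and $|A|\le C|F|^{-n-1}$ outside
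a compact set.
\end{theorem}

The Clifford torus cone is singular, so it does not by itself limit the
range of Theorem~\ref{thm:bernstein}(i) or Theorem~\ref{thm:index}. Our
last result provides smooth complete examples.

\begin{theorem}\label{thm:examples}
Let $n\ge3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a nonflat complete connected special Lagrangian immersion
in $\C^n$ that is $\delta$-Simons stable for
$\delta=\max\{\delta_{\rm K}(n),\lfloor n/2\rfloor/32\}$.
\item There is a complete connected special Lagrangian immersion in
$\C^n$ with $\int_M|A|^n\,d\mu=\infty$ whose $\delta$-index is finite for
every $0<\delta<\delta_{\rm cone}(n)$.
\end{enumerate}
\end{theorem}

Thus the optimal coefficient in the Bernstein theorem has order exactly
$n$. The optimal coefficient in the finite index theorem lies between
$\delta_{\rm cone}(n)$ and $\delta_n$, whose ratio tends to $9/8$. We do
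not decide whether the two theorems hold for all
$\delta>\max\{\delta_{\rm K}(n),\delta_{\rm cone}(n)\}$, and we do not
improve the results of \cite{Li} for $n=3,4$.

Let us describe the proof and its relation to \cite{HLW}. Let $G$ be the
Green function and $w=|\nabla\log G|$. We first show that $G^aw^4$ is
integrable at infinity for $a>(n-4)/(n-2)$, just as in $\R^n$. For this we
combine Bochner's formula, the contracted Bianchi identity, the Simons
identity, and stability for test functions built from $w$ and $|A|$.
These ingredients, the shifted Hessian \eqref{eq:B}, and the idea of
continuing in the exponent $a$ appear in \cite[Sections~1--3]{HLW} for six
dimensional hypersurfaces. They suffice in all dimensions here because
$\Pcal|A|^2$ controls the squared norm of the trace free Ricci tensor with
a coefficient larger than one, although it controls $|A|^4$ only with a
coefficient of order $1/n$. Our second step differs from the argument in
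\cite{HLW}, which uses the pole of $G$ and the sharp isoperimetric
inequality. We study the critical exponent of $|A|^2w^2$ separately and
show that it is negative. Both steps use stability only outside a compact
set, and this gives Theorem~\ref{thm:index}.

Section~\ref{sec:integral} collects the integral estimates, and
Section~\ref{sec:averages} bounds the two critical exponents.
Theorems~\ref{thm:bernstein} and~\ref{thm:index} are proved in
Section~\ref{sec:rigidity}, and Theorem~\ref{thm:examples} in
Section~\ref{sec:examples}. Appendix~\ref{app:coefficient} contains the
elementary inequality that determines $\delta_n$.

\section{Integral estimates}\label{sec:integral}

We use the constants
\[
m=n-1,\qquad \kappa=\frac{n+1}{n+4},\qquad
c_0=\frac{n+1}{n(n-1)},\qquad c_1=\frac{n+2}{n-2}.
\]
Let $F:M^n\to\C^n$, $n\ge3$, be special Lagrangian. Write $\Rcal=-\Ric$,
and let $\mathring\Rcal$ be its trace free part. The Gauss equation and
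the contracted Bianchi identity give
\begin{equation}\label{eq:ricci}
0\le\Rcal\le|A|^2g,\qquad \tr\Rcal=|A|^2,\qquad
\Div\bigl(\Rcal-\tfrac12|A|^2g\bigr)=0.
\end{equation}
We take from \cite[Proposition~2.1 and the display following its
proof]{Li} the Simons identity, Fox's refined Kato inequality, and an
upper bound for $\Pcal$:
\begin{equation}\label{eq:simons}
\tfrac12\Delta|A|^2=|\nabla A|^2-\Pcal|A|^2,\qquad
\bigl|\nabla|A|\bigr|^2\le\kappa|\nabla A|^2\ \text{ a.e.},\qquad
\Pcal\le\tfrac32|A|^2.
\end{equation}
In particular, $\Pcal$ is a continuous function of $A$. If $W$ is the Weyl
tensor, then
\[
|\Ric|^2=|\mathring\Rcal|^2+\frac{|A|^4}n,\qquad
|\Rm|^2=|W|^2+\frac{4|\mathring\Rcal|^2}{n-2}+\frac{2|A|^4}{n(n-1)}.
\]
Hence
\begin{equation}\label{eq:P-lower}
\Pcal|A|^2\ge c_0|A|^4+c_1|\mathring\Rcal|^2,\qquad \Pcal\ge c_0|A|^2.
\end{equation}
We also use the Michael--Simon inequality \cite{MS},
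\begin{equation}\label{eq:sobolev}
\|\phi\|_{L^{2n/(n-2)}}\le C(n)\|\nabla\phi\|_{L^2}
\qquad\forall\,\phi\in\operatorname{Lip}_c(M).
\end{equation}
By approximation, \eqref{eq:stability} extends to
$\operatorname{Lip}_c(\Omega)$. The measure $d\mu$ is omitted from now on.

The first lemma is the usual argument of Schoen--Simon--Yau \cite{SSY}.

\begin{lemma}\label{lem:ssy}
Suppose that $F$ is $\delta$-Simons stable on $\Omega$ and $\delta>\kappa$.
There is $C=C(n,\delta)$ such that, for $\phi\in\operatorname{Lip}_c(\Omega)$,
\begin{align}
\int_M\bigl(|A|^4+|\nabla A|^2\bigr)\phi^2&\le C\int_M|A|^2|\nabla\phi|^2,
\label{eq:ssy2}\\
\int_M\bigl(|A|^4+|\nabla A|^2\bigr)\phi^4&\le C\int_M|\nabla\phi|^4.
\label{eq:ssy4}
\end{align}
\end{lemma}

\begin{proof}
Let $J=2\int_M|A|\phi\langle\nabla|A|,\nabla\phi\rangle$. Multiply the
Simons identity by $\phi^2$, and apply \eqref{eq:stability} to $|A|\phi$.
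This gives
\[
\int_M|\nabla A|^2\phi^2+J=\int_M\Pcal|A|^2\phi^2
\le\frac1\delta\Bigl(\kappa\int_M|\nabla A|^2\phi^2+J
+\int_M|A|^2|\nabla\phi|^2\Bigr).
\]
Since $\kappa<\delta$, Young's inequality for $J$ bounds
$\int|\nabla A|^2\phi^2$, and then $\int\Pcal|A|^2\phi^2$, by
$C\int|A|^2|\nabla\phi|^2$. With \eqref{eq:P-lower}, this proves
\eqref{eq:ssy2}. For \eqref{eq:ssy4}, replace $\phi$ by $\phi^2$ and use
Young's inequality again.
\end{proof}

For the rest of this section and in Section~\ref{sec:averages}, we assume:
\begin{enumerate}[label=\textup{(H)}]
\item $n\ge5$, $M$ is complete and connected, $\sup_M|A|<\infty$, and $F$
is $\delta$-Simons stable outside a compact set $K$, with $\delta=\delta_n$.
\end{enumerate}
Note that $\delta\ge1>\kappa$. Fix $o\in M$, and enlarge $K$ so that it
contains $B_1(o)$.

We recall the standard properties of the Green function. The manifold $M$
is noncompact, and by \eqref{eq:sobolev} its unit balls have volume at
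least $c(n)>0$. The Dirichlet Green functions $G_i$ of an exhaustion, with
pole $o$, satisfy $\int|\nabla\min\{G_i,1\}|^2=1$. By \eqref{eq:sobolev}
and Harnack's inequality, they increase to a positive Green function $G$
with $\min\{G,1\}\in L^{2n/(n-2)}(M)$. Since $\Ric$ is bounded below,
$|\nabla\log G|$ is bounded outside $B_1(o)$ by the Cheng--Yau estimate
\cite{CY}. Together with the volume bound, this shows that $G\to0$ at
infinity. Multiply $G$ by a constant so that $\log G>1$ on
$K\setminus\{o\}$, and set
\[
t=-\log G,\qquad X=\nabla t,\qquad w=|X|,\qquad T=\nabla^2t,\qquad
N=\{t\ge0\}.
\]
Then $t:M\setminus\{o\}\to\R$ is proper, and $M\setminus N$ is relatively
compact. The set $\{t\ge-1\}$ is disjoint from $K$, and $w$ is bounded on
it. Harmonicity of $G$ and Bochner's formula give
\begin{equation}\label{eq:bochner}
\Div X=\tr T=w^2,\qquad \Div(TX)=|T|^2+2T(X,X)-\Rcal(X,X).
\end{equation}
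The flux of $G$ through its regular level sets is a constant $c_G$. By the
coarea formula,
\begin{equation}\label{eq:flux}
\int_{\{\alpha<t<\beta\}}e^{-t}w^2=c_G(\beta-\alpha).
\end{equation}

The \emph{critical exponent} of a continuous function $\Phi\ge0$ on $N$ is
\[
a(\Phi)=\inf\Bigl\{a\in\R:\int_Ne^{-at}\Phi<\infty\Bigr\}\in[-\infty,\infty].
\]
We consider the two densities
\[
\Phi_1=w^4+|T|^2+|A|^4+|\nabla A|^2,\qquad
\Phi_2=|A|^2w^2+|A|^4+|\nabla A|^2.
\]

\begin{lemma}\label{lem:initial}
Under \textup{(H)}, $a(\Phi_2)\le a(\Phi_1)\le1$.
\end{lemma}

\begin{proof}
The first inequality holds because $\Phi_2\le2\Phi_1$. Fix
$\zeta\in C_c^\infty(-1,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[0,1]$.
For an integer $k\ge0$, let $\phi=\zeta(t-k)$, so that $|\nabla\phi|\le Cw$.
Multiplying the second identity of \eqref{eq:bochner} by $\phi^4$ and
integrating, we get
\[
\int_M|T|^2\phi^4\le C\int_M|T|w^2\phi^3+\int_M|A|^2w^2\phi^4.
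\]
By Young's inequality, \eqref{eq:ssy4}, the bound on $w$, and
\eqref{eq:flux},
\[
\int_{\{k\le t\le k+1\}}\Phi_1\le C\int_{\{k-1<t<k+2\}}w^4\le Ce^k,
\]
with $C$ independent of $k$. Hence $a(\Phi_1)\le1$.
\end{proof}

\section{Averages at the critical exponent}\label{sec:averages}

At a critical exponent, normalized weighted integrals concentrate at
infinity, and all cutoff errors disappear in the limit. The next lemma
makes this precise. It is in the spirit of Patterson's construction
\cite{Patterson}, and it takes the place of the moment continuation in
\cite[Section~2.2]{HLW}.

\begin{lemma}\label{lem:mean}
Assume \textup{(H)}. Let $\Phi\ge0$ be continuous on $N$, suppose that
$a=a(\Phi)$ is finite, and put $\ell=(1-a)/2$. Let $\mathcal B$ be the
space of measurable functions on $N$ whose absolute value is bounded
almost everywhere by a multiple of $\Phi$. There is a linear functional
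$\E$ on $\mathcal B$, nonnegative on nonnegative functions, such that
$\E[\Phi]>0$ and the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Z$ is a smooth vector field with $|\Div Z|+w|Z|\in\mathcal B$, then
\begin{equation}\label{eq:mean-div}
\E[\Div Z]=(1-2\ell)\,\E[\langle Z,X\rangle].
\end{equation}
\item If $f$ is locally Lipschitz, $f^2$ is smooth, and
$|\nabla f|^2+(w^2+\Pcal)f^2\in\mathcal B$, then
\begin{gather}
\E[f\langle\nabla f,X\rangle]=-\ell\,\E[f^2w^2],\label{eq:mean-radial}\\
\delta\,\E[\Pcal f^2]\le\E\bigl[|\nabla f+\ell fX|^2\bigr]+\tfrac14\E[f^2w^2].
\label{eq:mean-stability}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge1$ and $\eps_j>0$, let
\[
\eta_j(t)=\frac{e^{(1/j-a)t}}{1+\eps_je^{2t/j}},\qquad
I_j=\int_N\eta_j\Phi.
\]
Since $\eta_j\le\eps_j^{-1}e^{-(a+1/j)t}$, the integral $I_j$ is finite.
By monotone convergence, it tends to infinity as $\eps_j\downarrow0$.
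Choose $\eps_j$ so that $I_j\ge j$. We have
$|\eta_j'+a\eta_j|\le\eta_j/j$, and the $\eta_j$ are uniformly bounded on
$[0,1]$. Fix a free ultrafilter on $\mathbb N$, and let $\E[h]$ be the
limit along it of the bounded sequence $I_j^{-1}\int_N\eta_jh$. Then $\E$
is linear and nonnegative, and $\E[\Phi]=1$.

Take $\chi_k\in C_c^\infty(0,k+1)$ with $0\le\chi_k\le1$, $\chi_k=1$ on
$[1,k]$, and $|\chi_k'|\le2$. Integrate $\Div(\chi_k(t)\eta_j(t)Z)$ over
$M$, and let $k\to\infty$. The error on $\{k\le t\le k+1\}$ tends to zero
because $I_j<\infty$. The error on $\{0\le t\le1\}$ is bounded
independently of $j$. Thus
\[
\Bigl|\int_N\eta_j\bigl(\Div Z-a\langle Z,X\rangle\bigr)\Bigr|
\le C+\frac{CI_j}j.
\]
Division by $I_j$ proves \eqref{eq:mean-div}.

The choice $Z=f^2X$ gives \eqref{eq:mean-radial}. Next apply
\eqref{eq:stability} to $\chi_k(t)\sqrt{\eta_j(t)}\,f$. The errors are
bounded in the same way, and so
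\[
\delta\int_N\eta_j\Pcal f^2
\le\int_N\eta_j\Bigl|\nabla f-\frac a2fX\Bigr|^2+C+\frac{CI_j}j.
\]
Divide by $I_j$, pass to the limit, and write
$\nabla f-\frac a2fX=(\nabla f+\ell fX)-\frac12fX$. The cross term has zero
average by \eqref{eq:mean-radial}, which proves \eqref{eq:mean-stability}.
\end{proof}

Being nonnegative, $\E$ satisfies the Cauchy--Schwarz inequality. We first
apply it to the Simons identity. Define
\[
P(\ell)=\ell-\frac{n-2}{n+1}\,\ell^2.
\]

\begin{lemma}\label{lem:curvature}
In Lemma~\ref{lem:mean}, let $\Phi$ be $\Phi_1$ or $\Phi_2$, and put
$s=\E[|A|^2w^2]$ and $q=\E[\Pcal|A|^2]$. Then
\begin{equation}\label{eq:q-upper}
(\delta-\kappa)q\le\bigl(\tfrac14-\kappa P(\ell)\bigr)s.
\end{equation}
If $s>0$, then $4\delta P(\ell)\le1$. If $s=0$, then $\E[\Phi_2]=0$.
\end{lemma}

\begin{proof}
For either density, $f=|A|$ and $Z=\frac12\nabla|A|^2$ are admissible in
Lemma~\ref{lem:mean}. By \eqref{eq:mean-radial},
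\[
U:=\E\Bigl[\bigl|\nabla|A|+\ell|A|X\bigr|^2\Bigr]
=\E\Bigl[\bigl|\nabla|A|\bigr|^2\Bigr]-\ell^2s.
\]
By \eqref{eq:simons}, \eqref{eq:mean-div}, and \eqref{eq:mean-radial},
\begin{equation}\label{eq:q-lower}
q=\E[|\nabla A|^2]+\ell(1-2\ell)s
\ge\frac{U+\ell^2s}\kappa+\ell(1-2\ell)s=\frac U\kappa+P(\ell)s.
\end{equation}
On the other hand, \eqref{eq:mean-stability} reads $\delta q\le U+s/4$.
Eliminating $U$ gives \eqref{eq:q-upper}. Since $U\ge0$, we also have
$q\ge P(\ell)s$, and \eqref{eq:q-upper} then gives $\delta P(\ell)s\le s/4$.
If $s=0$, then $q=0$ by \eqref{eq:q-upper}. In that case $\E[|A|^4]=0$ by
\eqref{eq:P-lower}, and $\E[|\nabla A|^2]=0$ by \eqref{eq:q-lower}.
\end{proof}

The main step is the following bound. Its right hand side is the critical
exponent of $w^4$ in $\R^n$.

\begin{proposition}\label{prop:first}
Under \textup{(H)}, $a(\Phi_1)\le(n-4)/(n-2)$.
\end{proposition}

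\begin{proof}
Suppose not. By Lemma~\ref{lem:initial}, we may apply Lemma~\ref{lem:mean}
to $\Phi_1$, and $0\le\ell<1/(n-2)$. Let $s,q$ be as in
Lemma~\ref{lem:curvature}, and set
\[
x=1-(n-2)\ell\in(0,1],\qquad \tau=1+\frac xm,\qquad
\varrho=\E[\Rcal(X,X)]\in[0,s].
\]
The vector fields $w^2X$, $TX$, and $\Rcal X-\frac12|A|^2X$ are admissible
in \eqref{eq:mean-div}. By \eqref{eq:bochner} and \eqref{eq:ricci}, they
give, in this order,
\begin{align}
\E[T(X,X)]&=-\ell\,\E[w^4],\label{eq:id1}\\
\E[|T|^2]&=\varrho+\ell(1+2\ell)\,\E[w^4],\label{eq:id2}\\
\E[\langle\Rcal,T\rangle]&=(1-2\ell)\varrho+\ell s.\label{eq:id3}
\end{align}
If $\E[w^4]=0$, then $s=0$ by Cauchy--Schwarz. Then \eqref{eq:id2} and
Lemma~\ref{lem:curvature} give $\E[\Phi_1]=0$, which is false. We may
therefore multiply $\E$ by a positive constant so that $\E[w^4]=1$.

Decompose
\begin{equation}\label{eq:B}
T=T_0+B,\qquad
T_0=-\ell\,dt\otimes dt+\frac{1+\ell}m\,(w^2g-dt\otimes dt),
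\end{equation}
and put $z=\E[|B|^2]^{1/2}$ and $y=\E[|\mathring\Rcal|^2]^{1/2}$. The tensor
$B$ is trace free, and $\E[B(X,X)]=0$ by \eqref{eq:id1}. Hence
$\E[\langle B,T_0\rangle]=0$ and $\E[|T|^2]=z^2+\ell^2+(1+\ell)^2/m$. Since
$1+\ell-m\ell=x$, identity \eqref{eq:id2} becomes
\begin{equation}\label{eq:rho}
\varrho=z^2+\frac{(1+\ell)x}m.
\end{equation}
In particular, $s\ge\varrho>0$. Subtracting
$\E[\langle\Rcal,T_0\rangle]=-\ell\varrho+(1+\ell)(s-\varrho)/m$ from
\eqref{eq:id3} and using \eqref{eq:rho}, we find
\[
\E[\langle\mathring\Rcal,B\rangle]=\tau\varrho-\frac xms
=\tau z^2+\frac xm\bigl(\tau(1+\ell)-s\bigr).
\]
Here $\tau(1+\ell)=(m^2-x^2)/(m(m-1))\ge n/m$. With $u=ms/n>0$,
Cauchy--Schwarz yields
\[
yz\ge\tau z^2+\frac{nx}{m^2}(1-u).
\]
For $0\le\theta\le1$, we have $y^2\ge4\theta\tau yz-4\theta^2\tau^2z^2$, and
therefore
\begin{equation}\label{eq:y-lower}
y^2\ge4\theta(1-\theta)\tau^2z^2+4\theta\tau\frac{nx}{m^2}(1-u).
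\end{equation}

We now use stability to bound $z$ from below and $y$ from above. Let
\begin{equation}\label{eq:constants}
\begin{gathered}
b=\frac{n+1}{m^2},\qquad L=\frac{c_1m}{n+1},\qquad
u_0=\frac1{4\delta b},\qquad x_0=1-\frac{(n-2)(n+1)}{4n\delta},\\
p(x)=\frac{u_0}{\delta-\kappa}\Bigl(\delta-\kappa\frac{1-x}{1-x_0}\Bigr).
\end{gathered}
\end{equation}
Note that $c_0s=bu$. On $\{w>0\}$ we have $\nabla w+\ell wX=BX/w$, while
$\nabla w=0$ almost everywhere on $\{w=0\}$. As $B$ is symmetric and trace
free, it follows that $|\nabla w+\ell wX|^2\le\frac mn|B|^2$ almost
everywhere. Taking $f=w$ in \eqref{eq:mean-stability} and using
\eqref{eq:P-lower}, we get $\delta bu\le\frac mnz^2+\frac14$, that is,
\begin{equation}\label{eq:z-lower}
z^2\ge\frac{nb}m\,\delta(u-u_0).
\end{equation}
Since $0\le\ell<1/(n-2)$,
\[
P(\ell)\ge\frac{n\ell}{n+1}=\frac{1-x}{4\delta(1-x_0)}.
\]
As $s>0$, Lemma~\ref{lem:curvature} gives $x\ge x_0$ and $q\le b\,p(x)s$.
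By \eqref{eq:P-lower} and Cauchy--Schwarz, $q\ge c_0s^2+c_1y^2$. Thus
\begin{equation}\label{eq:y-upper}
c_1y^2\le\frac{nb}m\,u\bigl(p(x)-u\bigr).
\end{equation}
Inserting \eqref{eq:z-lower} and \eqref{eq:y-upper} into
\eqref{eq:y-lower}, we obtain, for every $\theta\in[0,1]$,
\begin{equation}\label{eq:final}
u\bigl(p(x)-u\bigr)\ge4\theta(1-\theta)c_1\delta\tau^2(u-u_0)
+4\theta Lx\tau(1-u).
\end{equation}
Since $x_0\le x\le1$ and $u>0$, this contradicts
Lemma~\ref{lem:coefficient}.
\end{proof}

Beyond the Euclidean exponent, Lemma~\ref{lem:curvature} alone is enough.

\begin{proposition}\label{prop:second}
Under \textup{(H)}, $a(\Phi_2)<0$. In particular,
\begin{equation}\label{eq:finite}
\int_N|A|^2w^2<\infty,\qquad \int_M|A|^4<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Otherwise $0\le a(\Phi_2)\le(n-4)/(n-2)$, by Lemma~\ref{lem:initial} and
Proposition~\ref{prop:first}. Apply Lemma~\ref{lem:mean} to $\Phi_2$. Now
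$1/(n-2)\le\ell\le1/2$. Since $\E[\Phi_2]>0$, Lemma~\ref{lem:curvature}
gives $s>0$ and $4\delta P(\ell)\le1$. But $P$ is increasing on $[0,1/2]$,
so
\[
4\delta P(\ell)\ge4\delta P\Bigl(\frac1{n-2}\Bigr)
=\frac{n(9n-13)}{8(n-2)(n+1)}
=1+\frac{n^2-5n+16}{8(n-2)(n+1)}>1,
\]
a contradiction.
\end{proof}

\section{Rigidity and finite index}\label{sec:rigidity}

Since $\Pcal\ge0$, stability and finiteness of the index are preserved when
$\delta$ decreases. We may thus take $\delta=\delta_n$ in both proofs.

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
We begin with (i) under the additional assumption $\sup_M|A|<\infty$. Then
(H) holds. Let $\zeta$ be a smooth function with $\zeta=1$ on
$(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. The function
$\phi_k=\zeta(t-k)$, extended by $1$ at $o$, belongs to $C_c^\infty(M)$.
Since $F$ is stable on all of $M$, \eqref{eq:ssy2} and \eqref{eq:finite}
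give
\[
\int_{\{t\le k\}}|A|^4\le C\int_{\{t\ge k\}}|A|^2w^2\longrightarrow0
\quad\text{as }k\to\infty.
\]
Hence $A\equiv0$.

Part (ii) follows by the standard blow-up argument. If it fails, there are
immersions $F_j$, stable on relatively compact balls $B_{R_j}(p_j)$, with
$R_j|A_j|(p_j)\to\infty$. Let $o_j$ be a maximum point of
$(R_j-\dist(p_j,\cdot))|A_j|$ on the ball, and put
$\lambda_j=|A_j|(o_j)$ and $r_j=(R_j-\dist(p_j,o_j))/2$. The immersion
$\lambda_j(F_j-F_j(o_j))$ has $|A|(o_j)=1$. It is stable, and satisfies
$|A|\le2$, on the intrinsic ball about $o_j$ of radius
$\lambda_jr_j\to\infty$. These immersions are locally graphs of uniform
size that solve the minimal surface system. A subsequence therefore
converges smoothly, in the pointed sense, to a complete connected special
Lagrangian immersion with $|A|\le2$ and with $|A|=1$ at the base point;
compare the end of \cite[Section~7]{Li}. Compactly supported test functions
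on the limit can be transplanted to the approximating balls, and $\Pcal$
depends continuously on $A$. Thus the limit is $\delta$-Simons stable,
contrary to the first paragraph.

Letting $R\to\infty$ in (ii) proves (i) in general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
The immersion is stable outside a compact set, since otherwise $Q_\delta$
would be negative on infinitely many functions with disjoint supports. Fix
$o\in M$, translate so that $F(o)=0$, and let $\rho=\dist(o,\cdot)$. By
Theorem~\ref{thm:bernstein}(ii), $|A|\le C(1+\rho)^{-1}$. Hence (H) holds,
and $\int_M|A|^4<\infty$ by Proposition~\ref{prop:second}. As $|A|$ is
bounded, $\int_M|A|^n<\infty$.

Let $\rho(p)=2R\ge2$. On $B_R(p)$, \eqref{eq:simons} gives
$\Delta|A|^2\ge-CR^{-2}|A|^2$. Moser iteration based on
\eqref{eq:sobolev} yields $|A|^4(p)\le CR^{-n}\int_{B_R(p)}|A|^4$. Since
$n\ge5$,
\begin{equation}\label{eq:decay}
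|A|\le C(1+\rho)^{-5/4}.
\end{equation}
Because $|F|\le\rho$, it follows that
$\nabla^2|F|^2=2g+2\langle F,A\rangle\ge g$ outside a compact set.
Integration along minimizing geodesics from $o$ gives
$|F|^2\ge\rho^2/2-C\rho-C$. Thus $|F|\ge\rho/2$ outside a compact set, and
$F$ is proper.

By \eqref{eq:ricci} and \eqref{eq:decay},
$\Ric\ge-(n-1)C(1+\rho)^{-5/2}g$. Since
$\int_0^\infty\rho(1+\rho)^{-5/2}\,d\rho<\infty$, the solution of
$\psi''=C(1+\rho)^{-5/2}\psi$ with $\psi(0)=0$ and $\psi'(0)=1$ grows at
most linearly. Volume comparison with the model
$d\rho^2+\psi^2g_{\Sph^{n-1}}$ gives $\mu(B_R(o))\le CR^n$. Hence
$\mu(\{|F|<R\})\le CR^n$ for $R\ge1$.

Finally, every complete connected proper special Lagrangian immersion with
$\int_M|A|^n<\infty$ satisfies $|A|\le C|F|^{-n-1}$ outside a compact set.
This is shown in the proof of \cite[Theorem~6.1]{Li}, before stability is
used there.
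\end{proof}

\section{Nonflat examples}\label{sec:examples}

In a Riemannian product, the bottoms of the spectra of the factors add up,
whereas $\Pcal$ is a weighted mean of their potentials. We exploit this with
a periodic complex curve. The positivity of the bottom of its spectrum is an
instance of a theorem of Brooks \cite{Brooks}; we compute an explicit bound.

\begin{example}\label{ex:product}
Let $S$ be the universal cover of the compact genus two curve
$\eta^2=\xi^5-\xi$, and map it to $\C^2$ by
\[
\Bigl(\int\frac{d\xi}\eta,\ \int\frac{\xi\,d\xi}\eta\Bigr).
\]
After a real orthogonal transformation of $\C^2$, this is a complete nonflat
special Lagrangian immersion. Let $\nu=\lfloor n/2\rfloor$. Then
$M=S^\nu\times\R^{n-2\nu}\to\C^n$ is $(\nu/32)$-Simons stable.
\end{example}

\begin{proof}
The two forms are holomorphic on the compact curve and have no common zero.
The map is therefore a holomorphic immersion. Its metric
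\[
g=\frac{1+|\xi|^2}{|\xi^5-\xi|}\,|d\xi|^2
\]
descends to the compact curve, so it is complete. Complex curves in $\C^2$
are special Lagrangian for another orthogonal complex structure \cite{HL},
and products of special Lagrangian immersions are special Lagrangian.

Let $-k$ be the Gauss curvature of $g$. Direct calculation gives, where
$k>0$,
\[
k=\frac{2|\xi^5-\xi|}{(1+|\xi|^2)^3},\qquad
2kg=\frac{4|d\xi|^2}{(1+|\xi|^2)^2},\qquad \Delta\log k=-6k.
\]
Let $(v_1,v_2,v_3)\in\Sph^2$ correspond to $\xi$ under stereographic
projection, and put $\alpha_i=1-v_i^2$. The three numbers
$(1+|\xi|^2)\sqrt{\alpha_i}$ are $|\xi^2-1|$, $|\xi^2+1|$, and $2|\xi|$.
Hence $k^2=\alpha_1\alpha_2\alpha_3$. Since $\sum\alpha_i=2$, we get
$k\le(2/3)^{3/2}<4/7$. The spherical gradient of $k$ satisfies
\[
\begin{aligned}
|\nabla^{\Sph^2}k|^2
&=k^2\Bigl(\sum_i\frac{v_i^2}{\alpha_i^2}
-\Bigl(\sum_i\frac{v_i^2}{\alpha_i}\Bigr)^2\Bigr)
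=5\sum_{i<j}\alpha_i\alpha_j-4-9k^2\\
&=1-4k^2+5v_1^2v_2^2v_3^2.
\end{aligned}
\]
It follows that $\Delta k=-6k^2+2|\nabla^{\Sph^2}k|^2\ge2-14k^2$. By
continuity, the inequality holds on all of $S$. The complete metric
$g'=e^{k/4}g\ge g$ thus has Gauss curvature
\[
-e^{-k/4}\bigl(k+\tfrac18\Delta k\bigr)
\le-e^{-k/4}\bigl(\tfrac14+k-\tfrac74k^2\bigr)
\le-\tfrac67\cdot\tfrac14=-\tfrac3{14}.
\]
By McKean's theorem \cite{McKean}, the spectrum of a complete simply
connected surface of curvature at most $-c<0$ is bounded below by $c/4$. The
Dirichlet integral is conformally invariant in dimension two. Hence, with
respect to $g$,
\[
\int_S|\nabla\phi|^2\ge\frac3{56}\int_S\phi^2
\qquad\forall\,\phi\in C_c^\infty(S).
\]

On $M$, let $-k_i$ be the curvature of the $i$th factor. Then
$|A|^2=2\sum k_i$ and $|\Ric|^2+|\Rm|^2=6\sum k_i^2$, so
$\Pcal\le3\max_ik_i\le12/7$. By Fubini's theorem, for
$\phi\in C_c^\infty(M)$,
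\[
\int_M|\nabla\phi|^2\ge\frac{3\nu}{56}\int_M\phi^2
\ge\frac\nu{32}\int_M\Pcal\phi^2.\qedhere
\]
\end{proof}

The next immersions are well known \cite{HL,Haskins,Joyce}; we only check
their stability properties.

\begin{example}\label{ex:necks}
Let $n\ge3$, and let $\gamma:\R\to\C$ parametrize a component of
$\{\xi:\operatorname{Im}\xi^n=1\}$ by arc length. For the link
$\Sigma\subset\Sph^{2n-1}$ of a special Lagrangian cone, consider the
special Lagrangian immersion
\[
F:\R\times\Sigma\to\C^n,\qquad F(\sigma,v)=\gamma(\sigma)v.
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Sigma=\Sph^{n-1}\subset\R^n$, then $F$ is complete, nonflat, and
$\delta_{\rm K}(n)$-Simons stable.
\item If $\Sigma$ is the Clifford torus, then $F$ is complete,
$\int|A|^n=\infty$, and the $\delta$-index is finite for
$0<\delta<\delta_{\rm cone}(n)$.
\end{enumerate}
\end{example}

\begin{proof}
Let $r=|\gamma|=|F|\ge1$. The induced metric is the complete metric
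$d\sigma^2+r^2g_\Sigma$, and
\[
(r')^2=1-r^{-2n},\qquad r''=nr^{-2n-1}.
\]
If $\Sigma$ has constant curvature $c$, the radial and tangential sectional
curvatures are $-nr^{-2n-2}$ and $(c-1)r^{-2}+r^{-2n-2}$.

For $c=1$, this gives $|A|^2=(n-1)(n+2)r^{-2n-2}$ and
$\Pcal=n(n+1)r^{-2n-2}$. Hence
\[
\Delta r^{2-n}=(2-n)r^{1-n}r''=-\delta_{\rm K}(n)\Pcal r^{2-n}.
\]
The existence of this positive solution implies (i).

For $c=0$, we have $r/|\sigma|\to1$, $r^2|A|^2\to(n-1)(n-2)$, and
$r^2\Pcal\to n$ as $|\sigma|\to\infty$. Thus $\int|A|^n=\infty$. If
$\delta<\delta_{\rm cone}(n)$, there are $\eps\in(0,1)$ and a compactly
supported continuous function $V\ge0$ such that
\[
\delta\Pcal\le(1-\eps)\frac{(n-2)^2}{4r^2}+V.
\]
From $\Delta r^2=2n$ and $|\nabla r|\le1$ we get
$-\Delta r^{1-n/2}\ge\frac14(n-2)^2r^{-1-n/2}$, and hence Hardy's inequality
$\frac14(n-2)^2\int r^{-2}\phi^2\le\int|\nabla\phi|^2$. Therefore
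\[
Q_\delta(\phi)\ge\eps\int_M|\nabla\phi|^2-\int_MV\phi^2.
\]
By \eqref{eq:sobolev} and Rellich's theorem, the form $\int V\phi^2$ is
compact with respect to the Dirichlet norm. So the index is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
For (i), use Example~\ref{ex:product} or Example~\ref{ex:necks}(i),
whichever has the larger coefficient. Part (ii) is
Example~\ref{ex:necks}(ii).
\end{proof}

\appendix

\section{Verification of the coefficient}\label{app:coefficient}

We prove the inequality used at the end of Proposition~\ref{prop:first}.

\begin{lemma}\label{lem:coefficient}
Let $n\ge5$ be an integer and $\delta=\delta_n$. Use the notation
\eqref{eq:constants} and $\tau=1+x/m$. If $x_0\le x\le1$ and $u>0$, then
\eqref{eq:final} fails for some $\theta\in\{1,1/2,2/5\}$.
\end{lemma}

\begin{proof}
We first record some bounds. By \eqref{eq:delta-n}, $\delta\ge m/4\ge1$ and
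\[
u_0=\frac{8(n-1)^2}{(n+1)(9n-13)}<\frac89,\qquad
x_0=\frac{n^2-5n+16}{n(9n-13)}>0,\qquad
L=1+\frac{2n}{(n-2)(n+1)}.
\]
Consequently,
\begin{equation}\label{eq:A1}
\frac{8Lx_0}{u_0}=\frac{(n+2)(n^2-5n+16)}{n(n-1)(n-2)}
=1+\frac{4n+32}{n(n-1)(n-2)}>1.
\end{equation}
Since $(n-5)(n-6)\ge0$, we also have
\begin{equation}\label{eq:A2}
c_1\delta\Bigl(1+\frac2m\Bigr)\ge\frac{(n+1)(n+2)}{4(n-2)}\ge\frac72.
\end{equation}
Let
\[
d=\delta(1-u_0)=\frac{n+11}{32}-\frac1{n+1}.
\]
For $n=5$, $(\delta,\kappa,d)=(1,2/3,1/3)$. When $n$ increases by one,
$\kappa$ increases by $3/((n+4)(n+5))$. This is less than the increment
$1/32+1/((n+1)(n+2))$ of $d$, and less than the increment $3/16$ of
$2\delta/3$. Thus $\kappa-d\le1/3\le d$ and $\delta-\kappa\ge\delta/3$ for
all $n\ge5$.

The function $p$ is affine and increasing, with $p(x_0)=u_0$ and
$p(1)=\delta u_0/(\delta-\kappa)$. Set $\beta=p(1)-1$. Then
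\begin{equation}\label{eq:A3}
\beta=\frac{\kappa-d}{\delta-\kappa}\le\frac1\delta
\le\min\Bigl\{\frac4m,\ 3(1-u_0)\Bigr\},
\end{equation}
and
\begin{equation}\label{eq:A4}
\frac{\beta u_0}{1-u_0}=p(1)\,\frac{\kappa-d}d\le p(1)\le1+\frac4m<2L-1.
\end{equation}
Finally, $(1-u)^2\ge0$ gives
\begin{equation}\label{eq:A5}
u\bigl(p(1)-u\bigr)\le1-u+\beta u.
\end{equation}

\emph{Case 1: $0<u\le u_0$.} Take $\theta=1$. Since $\tau\ge1$, it suffices
to prove
\[
u\bigl(p(x)-u\bigr)<4Lx(1-u).
\]
Both sides are affine in $x$, so we check $x=x_0$ and $x=1$. At $x=x_0$, use
$(u-\frac34u_0)^2\ge0$, $u_0<8/9$, and \eqref{eq:A1}:
\[
u(u_0-u)\le\tfrac9{16}u_0^2-\tfrac12u_0u\le\tfrac12u_0(1-u)<4Lx_0(1-u).
\]
At $x=1$, by \eqref{eq:A5} it is enough that $\beta u<(4L-1)(1-u)$. This
affine inequality holds at $u=0$, and it holds at $u=u_0$ by \eqref{eq:A4}.

\emph{Case 2: $u_0\le u\le1$.} Take $\theta=1/2$. Since $\tau\ge1$ and
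$\tau^2\ge1+2x/m$, it suffices to prove
\[
u\bigl(p(x)-u\bigr)<c_1\delta\Bigl(1+\frac{2x}m\Bigr)(u-u_0)+2Lx(1-u).
\]
Again both sides are affine in $x$. At $x=x_0$, the left side is nonpositive
and the right side is positive. At $x=1$, by \eqref{eq:A2} and
\eqref{eq:A5} it is enough that
\[
1-u+\beta u<\tfrac72(u-u_0)+2L(1-u).
\]
This affine inequality holds at $u=u_0$ by \eqref{eq:A4}, and at $u=1$ by
\eqref{eq:A3}.

\emph{Case 3: $u\ge1$.} Take $\theta=2/5$. By \eqref{eq:A3}, $p(x)\le2$, so
the left side of \eqref{eq:final} is nonincreasing for $u\ge1$. Since
$x/\tau\le m/n$ and $\delta\ge m/4$, the slope in $u$ of the right side is
\[
\frac{24}{25}c_1\tau^2\Bigl(\delta-\frac{5m}{3(n+1)}\cdot\frac x\tau\Bigr)
\ge\frac{24}{25}c_1\tau^2\,\frac{m(3n-5)(n-4)}{12n(n+1)}>0.
\]
It therefore suffices to treat $u=1$, and for this it is enough that
\[
p(x)-1<\frac{24}{25}c_1\delta\Bigl(1+\frac{2x}m\Bigr)(1-u_0).
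\]
Both sides are affine in $x$. At $x=x_0$, the left side is negative. At
$x=1$, the inequality follows from \eqref{eq:A2} and \eqref{eq:A3}, since
$\frac{24}{25}\cdot\frac72>3$.
\end{proof}

The slope $9/32$ cannot be lowered in this lemma. Indeed, let $\delta=cn$
with $0<c<9/32$, and take $(x,u)=(1/9,2/3)$. As $n\to\infty$, we have
$x_0\to1-1/(4c)<1/9$, while $u_0$ and $p(x)$ tend to $1/(4c)>8/9$. The left
side of \eqref{eq:final} then tends to a limit greater than $4/27$, and the
right side is at most $4/27+o(1)$ for all $\theta\in[0,1]$. A proof that
reaches the slope $1/4$ of $\delta_{\rm cone}(n)$ must therefore use more
than \eqref{eq:final}.

\end{document}
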